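\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,parskip,mathtools,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\title{An elementary approach to cube normalized capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt, Pereira and Ramos showed that cube normalized symplectic capacities
agree on monotone toric domains. We derive this from the definitions by
following one line segment, without approximating the domain or describing
its boundary as a graph. The existence of such capacities is equivalent to
the cube non-squeezing theorem of Gutt and Hutchings. We also give a short
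proof of that theorem, in which Morse theory in finite dimensions replaces
equivariant symplectic homology.
\end{abstract}

\section{Introduction}

Many obstructions to symplectic embeddings are expressed through capacities.
Fix a class of $2n$-dimensional symplectic manifolds which is closed under
rescaling and contains the domains under discussion. A {\bf symplectic
capacity} is a function $c$ from this class to $[0,\infty]$ such that
\begin{enumerate}
\item[(1)] $c(X_1)\le c(X_2)$ whenever $X_1$ embeds symplectically into $X_2$;
\item[(2)] $c(X,r\omega)=r\,c(X,\omega)$ for every $r>0$.
\end{enumerate}
One usually asks also that $c$ equal $1$ on the ball and on the cylinder of
area $1$. The strong Viterbo conjecture, disproved in \cite{HO}, predicted
that all such capacities agree on convex domains. They do agree on monotone
toric domains \cite{GHR,CGH}.

Gutt, Pereira and Ramos \cite{GPR} replaced the ball and the cylinder by the
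{\bf cube} and the {\bf non-disjoint union of cylinders},
\[
P_n(a)=\{z\in\CC^n\mid \max_j\pi|z_j|^2\le a\},\qquad
N_n(a)=\{z\in\CC^n\mid \min_j\pi|z_j|^2\le a\}.
\]
They call $c$ {\bf cube normalized} if $c(P_n(1))=c(N_n(1))=1$. Their main
theorem is the following; the terms in it are recalled in
Section~\ref{sec:monotone}.

\begin{theorem}[\cite{GPR}]\label{thm:main}
In every dimension, any two cube normalized capacities agree on each monotone
toric domain $X_\Omega$. Their common value is the diagonal $\delta_\Omega$.
\end{theorem}

The proof in \cite{GPR} applies $c$ to the inclusions
$P_n(\delta_\Omega)\subset X_\Omega\subset N_n(\delta_\Omega)$, as Gutt and
Hutchings had done for convex and concave toric domains
\cite[Theorem 1.18]{GH}. All the work lies in these inclusions, which
\cite{GPR} states without proof. The argument available for them, to which
\cite{GPR} points, is that of \cite[Lemma 3.2]{GHR}. It approximates
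$X_\Omega$ by strictly monotone domains, writes the boundary of each as the
graph of a function with negative partial derivatives, and compares values of
that function. The approximation and the global graph description are left to
the reader there.

Our proof needs none of these steps. We start from a point of $\Omega$ whose
smallest coordinate is largest, instead of a point of the diagonal. One
inclusion then holds by definition, and the other follows from the sign of one
scalar product. The simplification is confined to this geometric part: the
closing chain of inequalities is the one in \cite{GH,GPR}. The maximum we use
also appears, for other purposes, in \cite[Section 3]{GPR} and \cite{LZ}.

The proof of Theorem~\ref{thm:main} uses no symplectic rigidity. Rigidity is
needed to know that the theorem is not vacuous, and it enters through the next
statement.

\begin{theorem}[{\cite[Proposition 1.20]{GH}}]\label{thm:cube}
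If $P_n(a)$ embeds symplectically into $N_n(b)$, then $a\le b$. Equivalently,
cube normalized capacities exist.
\end{theorem}

This is quoted in \cite{GPR}. Gutt and Hutchings prove it by constructing a
sequence of capacities from positive $S^1$-equivariant symplectic homology and
computing it on convex and concave toric domains. It also follows from the
microlocal sheaf computations of Li and Zhang \cite{LZ}. So as not to leave
this difficulty inside a citation, we prove Theorem~\ref{thm:cube} as well, by
comparing one periodic orbit for each of two explicit Hamiltonians.

The tools for this are classical. Equivariant minimax for the action
functional was applied to embeddings of the cube by Ekeland and Hofer
\cite{EH2}. Viterbo \cite{V} combined such a minimax with finite-dimensional
reduction and index estimates. Finite cyclic groups take the place of the
circle in work on contact non-squeezing \cite{Chiu,FSZ}. The comparison of
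$ka$ with $(k+n-1)b$ for large $k$ comes from \cite{GH}. Our contribution is a
choice of Hamiltonians for which these tools give a short argument.

Section~\ref{sec:monotone} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:cube}, which is independent of it,
proves Theorem~\ref{thm:cube}.

\section{Agreement on monotone toric domains}\label{sec:monotone}

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. A {\bf toric domain} is a set
$X_\Omega=\mu^{-1}(\Omega)\subset\CC^n$, where $\Omega\subset\R^n_{\ge0}$ is
the closure of a non-empty open set. Its {\bf diagonal} is
$\delta_\Omega=\sup\{a\mid(a,\dots,a)\in\Omega\}$. Put
$\partial_+\Omega=\partial\Omega\cap\R^n_{>0}$. As in \cite{GHR,GPR},
$X_\Omega$ is {\bf monotone} if it is compact with smooth boundary and the
outward unit normal $\nu$ of $\Omega$ has non-negative entries at every point
of $\partial_+\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
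Let $\eta$ be the maximum of $\min_j x_j$ over the compact set $\Omega$, and
let $q\in\Omega$ attain it. Then $X_\Omega\subset N_n(\eta)$, and $\eta>0$
because $\Omega$ has interior points.

Suppose that some $x\in(0,\eta)^n$ is not in $\Omega$. The segment from $x$ to
$q$ lies in $\R^n_{>0}$, so it first meets $\Omega$ at a point of
$\partial_+\Omega$. It arrives there from outside, so $\nu\cdot(q-x)\le0$.
This is impossible, since $q-x$ has positive entries and the unit vector $\nu$
has non-negative entries. As $\Omega$ is closed, it contains $[0,\eta]^n$.

Hence $\eta=\delta_\Omega$, and every cube normalized capacity $c$ satisfies
\[
\eta=c(P_n(\eta))\le c(X_\Omega)\le c(N_n(\eta))=\eta.\qedhere
\]
\end{proof}

\begin{remark}
The proof only needs $\Omega$ to be compact, with $C^1$ boundary and
non-negative normal along $\partial_+\Omega$. It needs no regularity along the
coordinate hyperplanes, and no prior knowledge that $\Omega$ is connected or
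star-shaped.
\end{remark}

\section{Existence of cube normalized capacities}\label{sec:cube}

The two assertions of Theorem~\ref{thm:cube} are equivalent for a formal
reason. A cube normalized capacity gives the embedding obstruction.
Conversely, the obstruction says that the {\bf cube capacity}
$c_P(X)=\sup\{a\mid P_n(a)\text{ embeds symplectically into }X\}$ is cube
normalized.

To prove the obstruction, we recall the finite-dimensional reduction of the
action functional and establish two lemmas. Apart from Morse theory in finite
dimensions, we quote two standard facts.
\begin{itemize}
\item[(A)] \emph{Extension after restriction} (\cite{EH1},
\cite[Appendix A]{Sch}). If $\varphi:P_n(a)\to\CC^n$ is a symplectic embedding
and $0<a'<a$, there is a compactly supported Hamiltonian isotopy
$(\phi_s)_{s\in[0,1]}$ of $\CC^n$ with $\phi_0=\mathrm{id}$ and
$\phi_1=\varphi$ on $P_n(a')$.
\item[(B)] \emph{Homology of lens spaces} \cite[Example 2.43]{Hat}. Let $p$ be
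prime, and let $\Z/p$ act diagonally on $\CC^r$ and freely on $S^{2r-1}$. The
quotient of this sphere has $H_d(\,\cdot\,;\Z/p)=\Z/p$ for $0\le d\le2r-1$.
The inclusion of the lens space of a coordinate subspace $\CC^{r'}$ is
surjective on this group for $d\le 2r'-1$.
\end{itemize}

\begin{definition}
Let $K>0$ be a non-integer. A smooth function $H:\CC^n\to[0,\infty)$ is
{\bf admissible of slope $K$} if it vanishes on a non-empty open set and
$H-\pi K|z|^2$ is bounded, as is each of its derivatives. An {\bf orbit} of
$H$ is a $1$-periodic solution of $\dot z=i\nabla H(z)$.
\end{definition}

The orbits are the critical points of the action
\[
\A_H(z)=\pi\sum_{m\in\Z}m|\hat z_m|^2-\int_0^1H(z(t))\,dt,
\qquad z(t)=\sum_{m\in\Z}\hat z_me^{2\pi imt},
\]
which is a smooth function on the Sobolev space $H^{1/2}(\R/\Z,\CC^n)$. Its
first term is the symplectic area enclosed by the loop.

We use the reduction of Amann, Conley and Zehnder \cite{AZ,CZ}. Choose an
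integer $D$ with $\|\nabla^2H\|\le\pi D$ everywhere. Let
$V=V^-\oplus V^0\oplus V^+$ be the space of loops with modes $|m|\le D$, split
by the sign of $m$, and let $\Pi$ be the projection onto $V$. Let $W^\pm$ be
the space of loops with modes $\pm m>D$. For $\xi\in V$, the critical points
of $w\mapsto\A_H(\xi+w)$ on $W^+\oplus W^-$ are the solutions of
\[
\hat w_m=\frac1{2\pi m}\,\widehat{\nabla H(\xi+w)}_m,\qquad |m|>D.
\]
The right side is a contraction in $w$ with constant $1/2$. So there is a
unique solution $w(\xi)$, and it is smooth in $\xi$. The Hessian bound also
makes $\A_H$ uniformly convex along $W^+$ and uniformly concave along $W^-$.
Therefore
\begin{equation}\label{eq:f}
f_H(\xi):=\A_H(\xi+w(\xi))
=\min_{w^+\in W^+}\ \max_{w^-\in W^-}\A_H(\xi+w^++w^-).
\end{equation}
The function $f_H:V\to\R$ is smooth and invariant under time translation. It
has the following properties.
\begin{itemize}
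\item[(i)] The projection $\Pi$ is a bijection from orbits of $H$ to critical
points of $f_H$, and $f_H(\Pi z)=\A_H(z)$ for each orbit $z$.
\item[(ii)] We have $f_H\le0$ on $V^0$, and $f_H$ is bounded above on the
subspace of $V$ with modes $m<K$. To see both, take $w^+=0$ in \eqref{eq:f}.
\item[(iii)] The $L^2$-gradient
$\nabla f_H(\xi)=-i\dot\xi-\Pi\nabla H(\xi+w(\xi))$ stays at bounded distance
from $-i\dot\xi-2\pi K\xi$. Since $K\notin\Z$, it follows that
$|\nabla f_H(\xi)|\to\infty$ as $|\xi|\to\infty$.
\item[(iv)] For a loop $S$ of real symmetric matrices with $\|S\|\le\pi D$,
let $Q_S$ be the quadratic form on $V$ obtained by the same reduction from
$2\pi\sum m|\hat\zeta_m|^2-\int_0^1\langle S\zeta,\zeta\rangle\,dt$. It is a
Schur complement, so it depends continuously on $S$, and its kernel is
isomorphic to the space of $1$-periodic solutions of $\dot\zeta=iS\zeta$. For
an orbit $z$, the Hessian of $f_H$ at $\Pi z$ is $Q_S$ with
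$S(t)=\nabla^2H(z(t))$.
\end{itemize}

\begin{definition}
Let $k$ be an integer with $1\le k<D$, and put $d=2nD-2k+1$. An orbit $z$ of
$H$ is a {\bf $k$-orbit} if the Hessian of $f_H$ at $\Pi z$ has at most $d$
positive eigenvalues and at least $d$ non-negative eigenvalues.
\end{definition}

The first lemma produces such orbits.

\begin{lemma}\label{lem:minimax}
Let $H\ge G$ be admissible, with slopes greater than $k$ and Hessians bounded
by $\pi D$. Then there are $k$-orbits $y$ of $H$ and $z$ of $G$ with
$\A_H(y)\le\A_G(z)$.
\end{lemma}

\begin{proof}
Take a prime $p>D$. Time translation by $1/p$ generates a free action of
$\Z/p$ on $V\setminus V^0$. The quotient manifold $M$ deformation retracts
onto the lens space of $V^-\oplus V^+$. Using homology with coefficients in
$\Z/p$, define for $f:M\to\R$
\[
\sigma(f)=\sup\{r\mid H_d(\{f\ge r\})\to H_d(M)\text{ is non-zero}\}.
\]
By \eqref{eq:f} we have $f_H\le f_G$, so $\sigma(f_H)\le\sigma(f_G)$. It
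suffices to show that $\sigma_0=\sigma(f_H)$ is the action of a $k$-orbit of
$H$, since the same argument applies to $G$.

Suppose that $H$ vanishes near $z_0\in\CC^n=V^0$. On a small sphere about
$z_0$ in $z_0+V^+$ we have $w(\xi)=0$, and so
$f_H(\xi)=\pi\sum m|\hat\xi_m|^2>0$. This sphere has dimension $2nD-1\ge d$,
so $\sigma_0>0$ by (B). For large $r$, property (ii) shows that $\{f_H\ge r\}$
misses the subspace with modes $m\le k$. The quotient of the complement of
that subspace deformation retracts onto a lens space of dimension
$2n(D-k)-1<d$. Hence $\sigma_0<\infty$.

The set $\{f_H\ge\sigma_0/4\}$ is closed in $V$ and disjoint from $V^0$. By
(iii), its critical points form a compact set. For small $\varepsilon>0$ we
can therefore perturb $f_H$ on a compact subset of $M$, by at most
$\varepsilon$ in the $C^2$ norm, to a function $f$ which has only finitely
many critical points in $\{f\ge\sigma_0/2\}$, all non-degenerate. (This way of
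handling degenerate critical points goes back to \cite{MP}.) Then
$|\sigma(f)-\sigma_0|\le\varepsilon$.

By (iii), the usual gradient deformations exist in $\{f\ge\sigma_0/2\}$. So
for small $\tau>0$ the set $\{f\ge\sigma(f)-\tau\}$ is obtained, up to
homotopy, from $\{f\ge\sigma(f)+\tau\}$ by attaching one cell for each
critical point at level $\sigma(f)$. The dimension of the cell is the number
of positive eigenvalues of the Hessian. One of these cells has dimension $d$.
Otherwise the inclusion of the smaller set into the larger would be surjective
on $H_d$, contradicting the definition of $\sigma(f)$.

Now let $\varepsilon\to0$. The critical points just found stay bounded by
(iii), so a subsequence converges to a critical point of $f_H$ at level
$\sigma_0$. The Hessian there is a limit of forms with exactly $d$ positive
eigenvalues. The corresponding orbit is thus a $k$-orbit.
\end{proof}

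The second lemma describes the $k$-orbits of a toric Hamiltonian and of its
conjugates.

\begin{lemma}\label{lem:index}
Let $h:\R^n\to\R$ be smooth with $h\circ\mu$ admissible, and let $\phi_s$ be a
compactly supported Hamiltonian isotopy with $\phi_0=\mathrm{id}$. Assume that
the Hessians of $H_s=h\circ\mu\circ\phi_s^{-1}$, $s\in[0,1]$, are bounded by
$\pi D$. Then the action of any $k$-orbit of $H_1$ equals $v\cdot x-h(x)$ for
some $x\in\R^n_{\ge0}$ such that $v=\nabla h(x)$ satisfies
\[
k\le v_1+\dots+v_n\le k+n-1.
\]
\end{lemma}

\begin{proof}
The orbits of $H_s$ are the loops $\phi_s\circ z$, where $z$ is an orbit of
$H_0$. Their action does not depend on $s$. Their linearized flows are
conjugate by $d\phi_s$, so the forms in (iv) have constant nullity, and hence
constant signature. We may therefore assume that our $k$-orbit $z$ is an orbit
of $h\circ\mu$.

Then $x=\mu(z(t))$ is constant and $z_j(t)=e^{2\pi iv_jt}z_j(0)$, where
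$v=\nabla h(x)$. In particular $v_j\in\Z$ whenever $z_j\ne0$, and the action
is $v\cdot x-h(x)$. Put $B=\nabla^2h(x)$, and for $\theta\in[0,1]$ define
\[
(S_\theta\zeta)_j=2\pi v_j\zeta_j+2\pi\theta\,(Bu)_j\,z_j,
\qquad u=d\mu_{z(t)}(\zeta).
\]
Then $S_1$ is the Hessian of $h\circ\mu$ along $z$. Each $2\pi v_j$ is an
eigenvalue of $S_1$: take a vector in the $j$th coordinate plane orthogonal to
$z_j$. So $\|S_0\|\le\pi D$, and $\|S_\theta\|\le\pi D$ by convexity.

Along a solution of $\dot\zeta=iS_\theta\zeta$ the derivative of
$\bar z_j\zeta_j$ is imaginary. Hence $u$ is constant and
\[
\zeta_j(t)=e^{2\pi iv_jt}\zeta_j(0)+2\pi i\theta t\,(Bu)_j\,z_j(t).
\]
For $\theta>0$, this solution is periodic exactly when $(Bu)_j=0$ for all $j$
with $z_j\ne0$, and $e^{2\pi iv_j}\zeta_j(0)=\zeta_j(0)$ for all other $j$.
These conditions do not involve $\theta$, so the nullity and signature of
$Q_{S_\theta}$ are constant on $(0,1]$. Letting $\theta\to0$, we find that
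\[
Q_{S_0}(\zeta)=2\pi\sum_{j=1}^n\sum_{|m|\le D}(m-v_j)|\hat\zeta_{m,j}|^2
\]
also has at most $d$ positive and at least $d$ non-negative eigenvalues. Since
$|v_j|\le D/2$, this says that
\[
2\sum_j\big(D-\lfloor v_j\rfloor\big)\le 2nD-2k+1
\le2\sum_j\big(D+1-\lceil v_j\rceil\big).
\]
By parity, $\sum\lfloor v_j\rfloor\ge k$ and $\sum\lceil v_j\rceil\le k+n-1$.
\end{proof}

It remains to choose one Hamiltonian for the cube and one for the union of
cylinders.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Suppose that $P_n(a)$ embeds symplectically into $N_n(b)$. Fix $0<a'<a$,
$b'>b$ and an integer $k\ge1$. By (A), there is a compactly supported
Hamiltonian isotopy $\phi_s$ such that $Y=\phi_1(P_n(a'))$ lies in $N_n(b)$.

Choose a smooth convex function $\chi:\R\to[0,\infty)$ which vanishes exactly
on $(-\infty,0]$ and equals $t-1$ for $t\ge2$. The function
$t\chi'(t)-\chi(t)$ has derivative $t\chi''(t)\ge0$, so
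\begin{equation}\label{eq:chi}
0\le t\chi'(t)-\chi(t)\le1.
\end{equation}
For constants $R,L>0$ set
\begin{align*}
\rho(x)&=\big(k+\tfrac12\big)\sum_j(x_j-b')-R\sum_j\chi(b'-x_j),
& g&=\chi\circ\rho, & G&=g\circ\mu,\\
h(x)&=L\sum_j\chi(x_j-a'), &&& H&=h\circ\mu\circ\phi_1^{-1}.
\end{align*}
Every point of the compact set $\mu(Y)$ has a coordinate $x_j\le b<b'$. We can
thus fix $R$ so large that $\rho<0$ on $\mu(Y)$. Then $G$ vanishes near $Y$
and equals $\rho\circ\mu-1$ outside a compact set, so it is admissible of
slope $k+\frac12$. The function $H/L$ does not depend on $L$, vanishes exactly
on $Y$, and is asymptotic to $\pi|z|^2$ at infinity. We can thus fix a
non-integer $L>k$ so large that $H\ge G$. Then $H$ is admissible of slope $L$.
Finally, take $D>k$ such that $\pi D$ bounds the Hessians of $G$ and of all
the functions $h\circ\mu\circ\phi_s^{-1}$.

The first inequality in \eqref{eq:chi}, with $t=x_j-a'$, gives
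\begin{equation}\label{eq:h}
\nabla h(x)\cdot x-h(x)\ge a'\sum_j\partial_jh(x).
\end{equation}
The function $\rho$ is concave and vanishes at $(b',\dots,b')$, so
$\sum_j(x_j-b')\,\partial_j\rho(x)\le\rho(x)$. Multiplying by
$\chi'(\rho(x))\ge0$ and using the second inequality in \eqref{eq:chi}, we get
\begin{equation}\label{eq:g}
\nabla g(x)\cdot x-g(x)\le b'\sum_j\partial_jg(x)+1.
\end{equation}
Let $y$ and $z$ be the $k$-orbits given by Lemma~\ref{lem:minimax}. Then
\begin{align*}
ka'&\le\A_H(y) &&[\text{by Lemma~\ref{lem:index} and \eqref{eq:h}}]\\
&\le\A_G(z) &&[\text{by Lemma~\ref{lem:minimax}}]\\
&\le(k+n-1)b'+1 &&[\text{by Lemma~\ref{lem:index} and \eqref{eq:g}}].
\end{align*}
Dividing by $k$ and letting $k\to\infty$ gives $a'\le b'$. Since $a'<a$ and
$b'>b$ were arbitrary, $a\le b$.
\end{proof}

\begin{remark}
The Lagrangian capacity is also cube normalized. This is a stronger statement
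than Theorem~\ref{thm:cube}, and we neither use nor reprove it; see
\cite{Per,FL}.
\end{remark}

\end{document}
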